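# Inapproximability of Maximal Reachability in Stochastic Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic automata combine generally distributed delays with nondeterministic choice. Existing verification methods bound or sample their maximal reachability probabilities, but none is known to achieve any requested precision. We show that no method can. We classify the eighteen scheduler classes of D'Argenio, Gerhold, Hartmanns and Sedwards on automata whose clocks are all exponentially distributed with rate 1. For seventeen classes, no algorithm can tell a maximal probability near 1 from one near 0. These include the standard complete-information class and the history-dependent non-prophetic class. For the remaining class, which sees only the current location, the maximum is a computable algebraic number. For the twelve classes that see expiration times or their order, the negative result holds for every continuous delay distribution.

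## 1 Introduction

Models of dependability and performance often need general delay distributions. They also need choices that are left open, either because of concurrency or because a controller has yet to be designed. Stochastic automata (SA [10]) provide both. A *scheduler* resolves the choices, and the basic verification task is to find the maximal probability of reaching a goal over a class of schedulers. D'Argenio, Gerhold, Hartmanns and Sedwards [8] defined eighteen such classes and compared the probabilities that they attain. As the next step, they proposed to develop a refinement algorithm for verifying SA.

Progress on algorithms has been partial. Bryans et al. [6] need a fixed scheduler and clocks that do not outlive a location. Kwiatkowska et al. [15] treat a related model with bounded distributions. Lightweight scheduler sampling [8] estimates lower bounds on maximal probabilities. Interval abstraction [13], recently developed into an effective SA model checker by D'Argenio, Hartmanns and Petri [9], gives refinable upper bounds. To our knowledge, it has remained open whether some method can always close the gap between lower and upper bounds. Exponential clocks would seem to be the easy case, since they suggest a finite Markov automaton [11].

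We prove that the gap cannot be closed even in that case. Maximal reachability on SA with exponential clocks is inapproximable for seventeen of the eighteen classes and computable for the last (Theorem 1). The proofs use neither deterministic delays nor bounded supports. For the standard and the non-prophetic classes, they do not use cycles that take zero time either.

The two perspectives of [8] fail for different reasons. A *classic* scheduler knows when clocks will expire, so by discarding unwanted samples it can choose real numbers. We make it store the counters of a machine in these numbers (Sect. 4.1). A *non-prophetic* scheduler does not see a clock expire unless an edge reveals it. We hide the state of a probabilistic automaton in the set of expired clocks (Sect. 4.2). It follows that no refinement scheme yields upper bounds that always converge, and that no statistical method has a two-sided guarantee (Sect. 5).

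**Other related work.** Quantitative reachability is undecidable for stochastic timed games [3], even with one player [1]. Those proofs concern exact thresholds, and they use equality constraints on clocks and delays chosen by players. We take from them the idea of letting chance check the numbers that a player picks. Bouyer et al. [2] prove inapproximability for stochastic hybrid systems with linear guards and variables of different slopes. Brázdil et al. [5] show that two deterministic delays defeat the region-based analysis of generalised semi-Markov processes. SA with continuous distributions have none of these features.

Our reductions repeat an experiment that is almost always inconclusive, so that only a ratio of tiny probabilities matters. This idea goes back to Freivalds [12]. It underlies the gap theorem of Condon and Lipton [7], which we use in Sect. 4.2. The duels in Proposition 2 are a standard Bernoulli factory; see Mossel and Peres [18].

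## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $|y|=\sum_j|y_j|$ for a vector $y$. A probability measure on $[0,\infty)$ is *continuous* if it has no atoms. $\mathrm{Exp}(1)$ is the exponential distribution with rate 1.

**Definition 1.** A *stochastic automaton* has finite sets of locations, clocks and edges, an initial location, and a delay measure $F(c)$ on $[0,\infty)$ for each clock $c$. An edge consists of a source location, a *guard set* of clocks, an action that identifies the edge, a *restart set* of clocks, and a rational probability distribution over target locations. Every location has an outgoing edge. In a *$\nu$-SA*, all clocks have delay measure $\nu$.

An SA is *strongly non-Zeno* if, on every cycle of its location graph, some clock is both restarted and used in a guard set.

**Semantics.** We use the residual lifetimes semantics [4] for closed SA, as in [8]. A state $\langle\ell,v,e\rangle$ gives the location, the value $v(c)$ of each clock, and its expiration time $e(c)$. Initially $v=e=\mathbf 0$. The *residual time* of $c$ is $e(c)-v(c)$, and $c$ is *expired* if this is not positive.

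An edge is *enabled* if all clocks in its guard set are expired. If some edge is enabled, one must be taken at once. Each clock $c$ in its restart set then gets value 0 and a fresh expiration time drawn from $F(c)$. If no edge is enabled, all clock values grow until one is.

**Definition 2.** A *scheduler* measurably maps each history to a distribution over the enabled edges. It must let time diverge almost surely. For a class $\mathfrak S$ of schedulers and a goal location ✓, $\mathrm P_{\max}^{\mathfrak S}$ is the supremum over $\mathfrak S$ of the probability of reaching ✓.

## 3 Classes of Schedulers

The classes of [8] arise from three independent choices:

- A scheduler is history-dependent (*hist*) or memoryless (*ml*). A history includes the actions taken and the delays between them.
- Besides the location $\ell$, it sees the clock values $v$, or the global time $t$, or neither.
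- It sees the expiration times $e$, or the order $o$ of the residual times, or neither.

We write, for example, $\mathfrak S^{hist}_{\ell,v,e}$ and $\mathfrak S^{ml}_{\ell,t}$. The twelve classes that see $e$ or $o$ are *classic*. The other six are *non-prophetic* [14]. The class $\mathfrak S^{hist}_{\ell,v,e}$ contains all schedulers and gives the standard maximal probability. A history determines $v$ and $t$, so $\mathfrak S^{hist}_{\ell,v}$ contains all non-prophetic schedulers.

When a scheduler must choose, we tell it which edges are enabled. The hardness results do not depend on this convention: in our automata, every choice that has any effect is between edges with empty guard sets.

**Definition 3.** A class $\mathfrak S$ is *inapproximable* on a family of SA if, for every rational $\varepsilon\in(0,\frac12)$, no algorithm distinguishes the members with $\mathrm P^{\mathfrak S}_{\max}\ge1-\varepsilon$ from those with $\mathrm P^{\mathfrak S}_{\max}\le\varepsilon$.

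## 4 The Computability of Optimal Probabilities

The following theorem classifies the whole hierarchy.

**Theorem 1.** *On $\mathrm{Exp}(1)$-SA, every one of the eighteen classes except $\mathfrak S^{ml}_\ell$ is inapproximable. For $\mathfrak S^{ml}_\ell$, the maximal reachability probability is algebraic and can be computed exactly.*

It follows from five propositions, several of which say more:

| Classes | Delay measure | Result | Prop. |
|---|---|---|---|
| $\mathfrak S^{ml}_{\ell,v,e}$ and *hist* with $e$ | $\mathrm{Exp}(1)$ | inapproximable, even if strongly non-Zeno | 1 |
| all twelve classic classes | any continuous | inapproximable | 2 |
| $\mathfrak S^{hist}_{\ell,v}$, $\mathfrak S^{hist}_{\ell,t}$, $\mathfrak S^{hist}_{\ell}$ | any continuous with unbounded support | inapproximable, even if strongly non-Zeno | 3 |
| $\mathfrak S^{ml}_{\ell,v}$, $\mathfrak S^{ml}_{\ell,t}$ | $\mathrm{Exp}(1)$ | inapproximable, even if strongly non-Zeno | 4 |
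| $\mathfrak S^{ml}_{\ell}$ | exponential | computable | 5 |

Fix a rational $\varepsilon\in(0,\frac12)$. All our automata have locations ✓, ✗ and *idle*, and the initial location leads directly to *idle*. Every edge into *idle* restarts a clock $z$, and the only edge out of it has guard set $\{z\}$. Locations ✓ and ✗ have a self-loop that awaits and restarts $z$.

An *attempt* is the part of a run from leaving *idle* until next entering *idle*, ✓ or ✗. An attempt restarts each clock before using it in a guard set.

### 4.1 The Classic Classes

We describe a one-player game that simulates a counter machine, and then implement it as an SA in two ways.

A *two-counter machine* $N$ has finitely many states, including $q_0\ne q_h$. An instruction is a tuple $\tau=\langle q,\zeta,\delta,q'\rangle$ with $\zeta\in\{0,+\}^2$ and $\delta\in\{-1,0,1\}^2$, where $\delta_j\ge0$ if $\zeta_j=0$. It leads from a configuration $\langle q,k\rangle$, with $k\in\mathbb N^2$, to $\langle q',k+\delta\rangle$, provided that $k_j=0$ exactly when $\zeta_j=0$.

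There is at most one instruction for each pair $q,\zeta$. State $q_h$ has none, and every other state has at least one. The only instruction of $q_0$ has $\zeta=(0,0)$. We say that $N$ *halts* if it leads from $\langle q_0,\mathbf 0\rangle$ to $\langle q_h,\mathbf 0\rangle$. This is undecidable [17].

**The game.** A position is a pair $\langle q,L\rangle$ with $L=(L_0,L_1,L_2)\in(0,\infty)^3$. The intended encoding is $L_j\approx2^{k_j}L_0$ for $j=1,2$, with $L_0$ shrinking by a factor of 8 in each step.

The game has parameters $\beta\in\{0,3\}$ and $\gamma\in\{1,2,3\}^3$. For an instruction $\tau$, let $\lambda_0=8$ and $\lambda_j=2^{3-\delta_j}$ for $j=1,2$. For a current vector $L$ and a proposed next vector $L'$, define

$$
\begin{aligned}
d_j&=L_j/\lambda_j-L'_j, &
\varphi(L)&=\exp\Big(-\sum_j(256-\gamma_j)L_j\Big),\\
\rho(L,L')&=\exp(-\beta|L|-\gamma\cdot L'), &
\pi(L)&=\exp\Big(-\sum_j\big(256-\gamma_j-\beta-\tfrac{256}{\lambda_j}\big)L_j\Big).
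\end{aligned}
$$

Comparing exponents gives

$$
\rho(L,L')\,\pi(L)\,\varphi(L')=\varphi(L)\exp\big(256(d_0+d_1+d_2)\big).\tag{1}
$$

A *test* is a linear form in $L$ and $L'$ with integer coefficients. The set $\mathcal T_\tau$ contains:

- the eight forms $128(\pm d_0\pm d_1\pm d_2)$, whose maximum is $128|d|$;
- the forms $\pm(L_j-L_0)$, for each $j\in\{1,2\}$ with $\zeta_j=0$;
- the form $2L_0-L_j$, for each $j\in\{1,2\}$ with $\zeta_j=+$.

The set $\mathcal T_h$ contains the forms $\pm16(L_j-L_0)$ for $j=1,2$.

A play starts in $\langle q_0,L\rangle$, where $L$ has density $\exp(-\gamma\cdot L)$. It continues in rounds:

- In $\langle q,L\rangle$ with $q\ne q_h$, the player picks an instruction $\tau$ of $q$. A vector $L'$ is sampled with density $\rho(L,L')$. If the player *accepts* it, an option is chosen uniformly from $\{\text{step}\}\cup\mathcal T_\tau$. The step moves to $\langle q',L'\rangle$ with probability $\frac12\pi(L)$. A test $f$ yields a *loss* with probability $\pi(L)\varphi(L')\exp f(L,L')$.
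- In $\langle q_h,L\rangle$, if the player accepts, an option is chosen uniformly from $\{\text{finish}\}\cup\mathcal T_h$. The finish yields a *win* with probability $\varphi(L)\exp L_0$. A test $f$ yields a loss with probability $\varphi(L)\exp f(L)$.

The player may also quit in any position. Every outcome not listed is a *draw*, including quitting, not accepting, and the missing mass of the densities.

Apart from the factor $\frac12$, each option's probability is a monomial in the numbers $\exp(-L_j)$ and $\exp(-L'_j)$, with integer exponents between 0 and 384. Indeed, the exponents in $\pi$ lie between 186 and 239, and those in $\varphi$ between 253 and 255. A test changes an exponent by at most 128.

The tests are calibrated so that an incorrect simulation risks more than it can gain:

**Lemma 1.** *If $N$ does not halt, then every strategy satisfies $\Pr(\text{win})\le\Pr(\text{loss})$.*

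*Proof.* Call $\langle q,L\rangle$ *$n$-good* if some configuration $\langle q,k\rangle$ reaches $\langle q_h,\mathbf 0\rangle$ in exactly $n$ steps and

$$
|\log_2(L_j/L_0)-k_j|\le\tfrac14-2^{-n-3}\qquad(j=1,2).
$$

Here $L$ determines $k$, and hence $n$. Define $\Phi(q,L)=\varphi(L)\exp(2^{-n}L_0)$ on $n$-good positions, and $\Phi=0$ elsewhere.

Give payoff $1$ to a win and $-1$ to a loss. We show by induction on $r$ that the expected payoff within $r$ rounds is at most $\Phi$. This suffices, because no position $\langle q_0,L\rangle$ is good if $N$ does not halt. The case $r=0$ and quitting are covered by $\Phi\ge0$.

*The last round.* In $\langle q_h,L\rangle$, accepting has payoff

$$
\tfrac15\varphi(L)\Big(\exp L_0-\sum_{f\in\mathcal T_h}\exp f(L)\Big).
$$

If this is positive, then $16|L_j-L_0|<L_0$ for $j=1,2$. So $|\log_2(L_j/L_0)|<\frac18$ and the position is 0-good. The payoff is then at most $\Phi$.

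*Other rounds.* Let the player pick $\tau$ in $\langle q,L\rangle$. By induction, accepting $L'$ has payoff at most

$$
\frac{\pi(L)}{|\mathcal T_\tau|+1}\Big(\tfrac12\Phi(q',L')-\varphi(L')\sum_{f\in\mathcal T_\tau}\exp f(L,L')\Big).
$$

This is positive only on the set $Y$ of those $L'$ for which $\langle q',L'\rangle$ is $n$-good for some $n$ and every test is less than $g=2^{-n}L'_0$. By (1), the payoff from $\langle q,L\rangle$ is at most

$$
\varphi(L)\int_Y\exp(256|d|+g)\,\mathrm dL'.\tag{2}
$$

If $Y$ is empty, we are done. Otherwise take $L'\in Y$, and let $k'$ witness that $\langle q',L'\rangle$ is $n$-good. We claim that $\langle q,L\rangle$ is $(n+1)$-good.

We have $|d|<g/128$, and $L'_j\ge L'_0/2$ because $k'_j\ge0$. Hence $L_j=\lambda_jL'_j(1+\xi_j)$ with $|\xi_j|\le2^{-n-6}$ for $j=0,1,2$. In particular $L_0\ge7L'_0$. Put $k=k'-\delta$. Since $|\log_2(1+\xi_j)|\le2|\xi_j|$, we obtain for $j=1,2$

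$$
|\log_2(L_j/L_0)-k_j|\le\big(\tfrac14-2^{-n-3}\big)+2^{-n-4}=\tfrac14-2^{-n-4}.
$$

If $\zeta_j=0$, the tests give $|L_j-L_0|<g\le L_0/7$. Then $|\log_2(L_j/L_0)|<\frac14$, which forces $k_j=0$. If $\zeta_j=+$, they give $L_j>\frac{13}7L_0$, which forces $k_j\ge1$. So $\tau$ leads from $\langle q,k\rangle$ to $\langle q',k'\rangle$, and the claim holds.

It follows that $n$ is the same throughout $Y$. Let $\bar g=2^{-n-1}L_0$. On $Y$ we have $g\le\frac27\bar g$, so the integrand in (2) is at most $\exp(3g)\le\exp(\frac67\bar g)$. Moreover, $Y$ lies in the set $|d|\le\bar g/448$, whose volume is

$$
\tfrac16(\bar g/224)^3\le\tfrac16(\bar g/7)^3\le\exp(\bar g/7).
$$

Thus (2) is at most $\varphi(L)\exp\bar g=\Phi(q,L)$. ∎

For the converse we use a strategy $\mathfrak s_S$ with a single parameter $S>0$. It plays on from the initial vector with probability $\prod_j(1+\exp(S-L_j))^{-257}$, and quits otherwise. It picks instructions uniformly at random. It accepts with probability $\prod_f(1+\exp f)^{-4}$, where $f$ ranges over the tests of the current round.

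**Lemma 2.** *If $N$ halts, then under $\mathfrak s_S$ we have $\Pr(\text{win})>0$, and $\Pr(\text{loss})/\Pr(\text{win})\to0$ as $S\to\infty$.*

*Proof.* We first show by induction on $r$ that a loss within $r$ rounds from $\langle q,L\rangle$ has probability at most $\varphi(L)$. For $q=q_h$, this holds because the acceptance probability times any $\exp f$ is at most 1.

For $q\ne q_h$, fix the instruction and the option. The acceptance probability, multiplied by 1 or by any one $\exp f$, is at most

$$
\prod_{f\in\mathcal T_\tau}(1+\exp f)^{-3}\le\exp(-384|d|).
$$

By (1) and the induction hypothesis, the probability of a loss is therefore at most

$$
\varphi(L)\int\exp(-128|d|)\,\mathrm dL'\le\varphi(L).
$$

Next, $\exp(-\gamma\cdot L)\varphi(L)=\exp(-256|L|)$, and for every real $y$,

$$
\exp(-256y)\,(1+\exp(S-y))^{-257}\le\exp(-256S-|y-S|).
$$

Integrating over the initial vector gives $\Pr(\text{loss})\le8\exp(-768S)$.

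Now let $N$ halt in $n$ steps, with counter values $k^i$ after $i$ steps. Define ideal vectors by $I^i_0=8^{-i}S$ and $I^i_j=2^{k^i_j}I^i_0$. Along the ideal vectors, $d=0$ and no test is positive.

Consider the plays that follow the instructions of $N$ through vectors $L^i\in I^i+[0,1]^3$. In them $d_j\ge-1$ and every test is at most 384. So all decision probabilities of $\mathfrak s_S$ along these plays are bounded below by a positive constant independent of $S$.

Apply (1) $n$ times. Up to a factor that is bounded below independently of $S$, the density of such a play ending in a win is

$$
\exp(-256|L^0|)\cdot\exp\Big(256\sum_{i,j}d^i_j\Big)\cdot\exp L^n_0 .
$$

Hence $\Pr(\text{win})\ge C\exp(-768S+8^{-n}S)$, with $C>0$ independent of $S$. ∎

**From plays to attempts.** Our SA run one play per attempt. A draw leads to *idle* and a loss to ✗. A win leads to ✓ with probability $\varepsilon$, and to *idle* otherwise.

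If $N$ does not halt, we apply Lemma 1 to each attempt, conditionally on the history before it. Summing over attempts gives $\Pr(\text{✓})\le\varepsilon\Pr(\text{✗})\le\varepsilon$ for every scheduler.

If $N$ halts, the attempts under $\mathfrak s_S$ are independent and identically distributed, and each ends almost surely. So ✓ is reached with probability

$$
\frac{\varepsilon\Pr(\text{win})}{\varepsilon\Pr(\text{win})+\Pr(\text{loss})},
$$

which tends to 1. Thus a class that contains all $\mathfrak s_S$ has $\mathrm P_{\max}=1$ if $N$ halts, and $\mathrm P_{\max}\le\varepsilon$ otherwise.

It remains to implement the game. Our first implementation stores $L$ in the gaps between expirations:

**Proposition 1.** *The classes $\mathfrak S^{ml}_{\ell,v,e}$, $\mathfrak S^{hist}_{\ell,v,e}$, $\mathfrak S^{hist}_{\ell,t,e}$ and $\mathfrak S^{hist}_{\ell,e}$ are inapproximable on strongly non-Zeno $\mathrm{Exp}(1)$-SA with 391 clocks.*

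*Proof.* Besides $z$, we use auxiliary clocks $w_1,\dots,w_{384}$ and two *banks* of three clocks. We call the current bank $a_0,a_1,a_2$ and the other one $b_0,b_1,b_2$. The banks swap roles after each step. The location records their roles and the state of $N$.

In position $\langle q,L\rangle$, the residual times of the current bank are $L_0$, $L_0+L_1$ and $|L|$. An attempt begins by restarting this bank, which gives $L$ the density $\exp(-3L_0-2L_1-L_2)$.

Picking an instruction restarts the other bank. If its clocks will expire after $a_2$ and in order, let $L'$ be the three successive gaps starting from the expiration of $a_2$. Then $L'$ has density $\exp(-3|L|-3L'_0-2L'_1-L'_2)$. These are the densities of the game with $\beta=3$ and $\gamma=(3,2,1)$.

The player's choices are edges with empty guard sets. The choice of option and the factor $\frac12$ are probabilistic branches.

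To realise a monomial, we *wait* for a list $c_1,\dots,c_r$ of bank clocks with exponents $n_1,\dots,n_r$, using $r$ locations. Entering the $i$-th location restarts $w_1,\dots,w_{n_i}$. An edge with guard set $\{c_i\}$ leads on. Edges with singleton guard sets lead to a draw as soon as one of $w_1,\dots,w_{n_i}$ expires, or any other bank clock that is still pending in this round.

If the bank clocks expire in the intended order and the listed ones have gaps $y_1,\dots,y_r$, the wait is completed with probability $\exp(-\sum_in_iy_i)$. A test in $\mathcal T_\tau$ waits for all six bank clocks. All other options wait for $a_0,a_1,a_2$. After a step, the residual times of $b_0,b_1,b_2$ encode $L'$, as required.

If a bank is sampled in the wrong order, the wait of this round or the next ends in a draw, before any win or loss. This accounts for the missing mass of the densities. The scheduler has no choice between the restart of an auxiliary clock and the end of its use. So every scheduler plays each attempt as a strategy of the game.

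The strategy $\mathfrak s_S$, extended to quit on a wrong order, needs only the location and the residual times. It therefore lies in all four classes.

Finally, a cycle through *idle*, ✓ or ✗ restarts and awaits $z$. Any other cycle consists of steps, and restarts and awaits both banks. So the SA is strongly non-Zeno. ∎

Our second implementation uses only comparisons between clocks restarted at the same instant. This makes it independent of the distribution and usable by the weakest classic classes:

**Proposition 2.** *For every continuous $\nu$, all twelve classic classes are inapproximable on $\nu$-SA with a fixed number of clocks.*

*Proof.* We again use two banks and a fixed number of auxiliary clocks. This time, no time passes in an attempt before its last move. Until then, all clocks restarted in the attempt have value 0.

For a bank clock $c$, let $x(c)=\nu([0,e(c)])$. Since $\nu$ is continuous, restarting $c$ makes $x(c)$ uniform on $(0,1)$. We set $L_j=-\ln x(a_j)$ and $L'_j=-\ln x(b_j)$. This gives the densities of the game with $\beta=0$ and $\gamma=(1,1,1)$.

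A *trial* for a monomial $\prod_cx(c)^{n_c}$ restarts $n_c$ auxiliary clocks for each bank clock $c$. It *succeeds* if each of them has a smaller expiration time than its bank clock. The probability of success is the monomial.

The automaton can *audit* a trial by waiting for all clocks involved, with singleton guard sets, and recording their order in the location. An audit ends the attempt. We implement the moves as follows.

- *Tests and the finish* are audited trials.
- *The step* performs a trial for $\pi(L)$. The scheduler then quits or *claims* success. After a claim, a fair coin chooses between moving to the next position and an audit. The audit yields a loss if the trial failed, and a draw otherwise.
- *Acceptance* is decided by *duels*. A duel between monomials $M_1$ and $M_2$ repeatedly picks $i\in\{1,2\}$ with a fair coin and performs a trial for $M_i$. The scheduler *reports* the outcome, unchecked, by choosing between two edges. The duel ends at the first reported success, and is passed if $i=2$.

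With truthful reports, a duel ends almost surely and is passed with probability $M_2/(M_1+M_2)$. For each test $f$, write $\exp f=M_1/M_2$, so that this probability is $(1+\exp f)^{-1}$. Acceptance requires passing four such duels for every test of the round.

Playing on from the initial vector requires passing 257 duels for each $j$, with $M_1=x(a_j)$. In these duels the trial for $M_2$ involves no clocks, and only its report is made.

Now consider an arbitrary scheduler. Duels restart only auxiliary clocks and decide only whether to play on, so they are just a way of making the player's decisions. Quitting after a successful trial for $\pi(L)$ amounts to quitting in the next position.

The only new freedom is a false claim. It loses with probability at least $\frac12$ and wins with probability at most $\frac12$. Replacing the first false claim by quitting therefore does not decrease $\Pr(\text{win})-\Pr(\text{loss})$. So Lemma 1 applies to each attempt.

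Conversely, let the scheduler pick instructions uniformly, report truthfully, and claim exactly when the trial succeeded. In the trials without clocks, let it report success with probability $\eta=\exp(-S)$. Since

$$
\frac{\eta}{x(a_j)+\eta}=(1+\exp(S-L_j))^{-1},
$$

it plays $\mathfrak s_S$. It is non-Zeno, because each attempt almost surely has finitely many moves and is followed by a wait for $z$.

This scheduler uses only the location and comparisons between expiration times of clocks with value 0. Both $e$ and $o$ determine these comparisons. So it lies in $\mathfrak S^{ml}_{\ell,e}$ and in $\mathfrak S^{ml}_{\ell,o}$, and every classic class contains one of these two. ∎

### 4.2 The Non-Prophetic Classes

A non-prophetic scheduler cannot select expiration times. It does, however, receive ambiguous information: as long as a guard set $\{x,y\}$ is not enabled, it knows only that at least one of the two clocks is still running. We use such guard sets to correlate clocks in a way that it cannot observe.

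A *probabilistic finite automaton* (PFA) has a finite state set $Q$, an initial state, a set of accepting states, and a rational stochastic matrix for each letter. We use the following result of Condon and Lipton [7]; see also [16] and [19, Sects. 2 and 4].

**Theorem 2 (Condon and Lipton).** *For every fixed $\varepsilon\in(0,\frac12)$, no algorithm distinguishes the PFA that accept some word with probability greater than $1-\varepsilon$ from those that accept every word with probability at most $\varepsilon$.*

We add a letter with the identity matrix, so that we may assume all words to have length at least 2. Let $D$ be a common denominator of the transition probabilities. For each letter $\sigma$, choose a map $\mathrm{succ}_\sigma\colon Q\times[D]\to Q$ that reproduces the matrix of $\sigma$ when its second argument is uniform.

Let $K=\lceil1/\varepsilon\rceil$, $H=Q\times[D]\times[K]$ and $m=|H|$. The last component of an element of $H$ is its *key*. Define

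$$
\langle q,j,\kappa\rangle\to_\sigma\langle q',j',\kappa'\rangle
\iff q'=\mathrm{succ}_\sigma(q,j')\text{ and }\kappa'=\kappa .
$$

Every element has exactly $D$ successors under each letter. Let $h_0=\langle q_{init},1,1\rangle$. An element is *winning* if its state is accepting and its key is 1.

**The automaton.** It has two banks, each with one clock for every element of $H$. It also has $z$, and one clock that is never restarted and so has value $t$.

After leaving *idle*, the scheduler either returns there or begins a sequence of *periods*. Period $i$ lasts from time $s_{i-1}$ to time $s_i$. At its start, the scheduler picks a letter $\sigma_i$ and $z$ is restarted.

At the start of period 1, both banks are restarted too; we call their samples *generations* 0 and 1. At the start of period $i\ge2$, the bank of generation $i-2$ is restarted and becomes generation $i$.

Let $R_i$ be the relation $\to_{\sigma_i}$, restricted for $i=1$ to the pairs that start in $h_0$. In period $i$, an edge with guard set $\{z\}$ ends the period. There are also *abort* edges to *idle*, with these guard sets:

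- all clocks of generation $i-1$;
- all clocks of generation $i$;
- for each $(h,h')\notin R_i$, all clocks of both generations except clock $h$ of generation $i-1$ and clock $h'$ of generation $i$.

After a period, the scheduler may quit to *idle*, begin another period, or *commit*. Committing after period $n$ leads to a location with one edge for each $h\in H$. Its guard set is generation $n$ without clock $h$. It leads to ✓ if $h$ is winning, and to ✗ otherwise.

Locations need only record the current letter, the parity of $i$, and whether $i=1$. Every cycle restarts and awaits $z$, so the SA is finite and strongly non-Zeno.

Let $u_i\in H$ index the clock of generation $i$ that would expire last. After a commitment, exactly one edge becomes enabled first, namely that of $u_n$.

For fixed letters and times $s_0<\dots<s_n$, regard all generations as sampled in advance. Let $A$ be the event that, for every $i\in[n]$, generations $i-1$ and $i$ each have an unexpired clock at time $s_i$. Outside $A$, the attempt is aborted. Call period $i$ *tight* if each of these two generations has at most one unexpired clock at time $s_i$. Both notions depend only on the sorted expiration times of each generation.

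Tight periods simulate the PFA, and any other period destroys the key:

**Lemma 3.** *Let $\nu$ be continuous. Fix the times, and a word $\sigma_1\dots\sigma_n$ with acceptance probability $\alpha$. Condition on sorted expiration times that satisfy $A$.*

1. *If all periods are tight, then no abort occurs with probability $D^n/m^{n+1}$. Given no abort, $u_n$ is winning with probability $\alpha$.*
2. *Otherwise, given no abort, $u_n$ is winning with probability at most $1/K$.*

*Proof.* The clocks of a generation are independent and identically distributed. So $u_0,\dots,u_n$ are independent and uniform on $H$, even under the conditioning.

Within a period, an enabled guard set stays enabled. So period $i$ is aborted exactly when some abort edge is enabled at time $s_i$. Under $A$, edges of the first two kinds are not enabled. The edge for $(h,h')$ is enabled exactly when period $i$ is tight and $(u_{i-1},u_i)=(h,h')$. Given no abort, the sequence $u_0,\dots,u_n$ is thus uniform among those with $(u_{i-1},u_i)\in R_i$ for all tight $i$.

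In the first case there are $D^n$ such sequences. A uniformly chosen one describes a run of the PFA on the word, with key 1 throughout.

In the second case, let $i$ be the last period that is not tight. Then $u_i,\dots,u_n$ are independent of the earlier indices. Their constraints $R_{i+1},\dots,R_n$ are invariant under permutations of the keys. So the key of $u_n$ is uniform. ∎

This gives the reduction for history-dependent schedulers:

**Proposition 3.** *For every continuous $\nu$ with unbounded support, $\mathfrak S^{hist}_{\ell,v}$, $\mathfrak S^{hist}_{\ell,t}$ and $\mathfrak S^{hist}_{\ell}$ are inapproximable on strongly non-Zeno $\nu$-SA.*

*Proof.* Suppose that the PFA accepts every word with probability at most $\varepsilon$. Consider one attempt under a non-prophetic scheduler. Fix the earlier history, the delays of $z$, and the scheduler's random choices.

Until an abort, nothing that the scheduler observes depends on the banks. So the fixed data determine whether it commits if there is no abort, and with which word and times. By Lemma 3, a commitment leads to ✓ with conditional probability at most $\max(\varepsilon,1/K)=\varepsilon$. A run commits at most once, so $\mathrm P_{\max}\le\varepsilon$.

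Now suppose that $\sigma_1\dots\sigma_n$ is accepted with probability $\alpha>1-\varepsilon$, and fix $\alpha'\in(1-\varepsilon,\alpha)$. We claim that there is a $T$ such that, for all times with periods of length at least $T$,

$$
\Pr(\text{no abort})\ge\frac{\Pr(A)}{2m^{n+1}}>0
\quad\text{and}\quad
\Pr(u_n\text{ winning}\mid\text{no abort})\ge\alpha'.\tag{3}
$$

We have $\Pr(A)>0$ because the support is unbounded. Let $B$ be the event that some generation has two clocks with delay greater than $T$. Outside $B$, all periods are tight.

Within one generation, $A$ says that some delay exceeds a given bound. Condition on the first such clock in a fixed enumeration. Every other clock is then either unconditioned or conditioned to lie below that bound. So its delay exceeds $T$ with probability at most $\nu((T,\infty))$. The generations are independent, hence

$$
\Pr(B\mid A)\le\theta:=(n+1)\,m\,\nu((T,\infty)).
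$$

By Lemma 3, the probability of no abort outside $B$ is at least $(1-\theta)\Pr(A)/m^{n+1}$, and on this event $u_n$ is winning with conditional probability $\alpha$. The probability of no abort within $B$ is at most $\theta\Pr(A)$. Since $\theta\to0$ as $T\to\infty$, this proves (3).

Let the scheduler play $\sigma_1\dots\sigma_n$ in every attempt, quit after any period shorter than $T$, and commit after period $n$. It lies in all three classes. Each attempt commits with the same positive probability, so ✓ is reached with probability at least $\alpha'$. Theorem 2 completes the proof. ∎

With exponential clocks, the global time can take the place of the history:

**Proposition 4.** *The classes $\mathfrak S^{ml}_{\ell,v}$ and $\mathfrak S^{ml}_{\ell,t}$ are inapproximable on strongly non-Zeno $\mathrm{Exp}(1)$-SA.*

*Proof.* We use the same SA, so the upper bound $\varepsilon$ carries over. Since $v$ reveals $t$, it suffices to give a scheduler in $\mathfrak S^{ml}_{\ell,t}$ for a word $\sigma_1\dots\sigma_n$, with $\alpha'$ and $T$ as above.

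Take $W\ge\max(T,1)$ and $Z>(2n+1)W$. Define *slots* $J_i=[2iW,(2i+1)W]$ for $i=0,\dots,n$. The scheduler reads $t$ modulo $Z$ and acts as follows:

- After leaving *idle*, it plays $\sigma_1$ if $t\in J_0$, and otherwise returns to *idle*.
- After a period, it checks whether $t\in J_i$ for some $i\in[n]$ with the same parity as the number of completed periods. If so, it plays $\sigma_{i+1}$ when $i<n$ and commits when $i=n$. If not, it quits.

Consider an attempt that begins at $s_0\in J_0$, after shifting time by a multiple of $Z$. Call it *late* if one of its periods ends after time $Z$. If it is not late, the slots at which it continues alternate in parity, so their indices increase. It can then commit in two ways: *regularly*, with $s_i\in J_i$ for all $i$, or *early*, after $r<n$ periods. A regular commitment has played the intended word with periods of length at least $T$, so (3) applies to it.

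For $r$ periods, the times $s_1,\dots,s_r$ have density $\exp(-(s_r-s_0))$. Each generation has a clock that outlasts an age $y$ with probability between $\exp(-y)$ and $m\exp(-y)$. Every period involves two generations, so the ages required by $A$ sum to $2(s_r-s_0)$. Hence

$$
\exp(-2(s_r-s_0))\le\Pr(A)\le m^{r+1}\exp(-2(s_r-s_0)).
$$

Let $I=\int_{J_n}\exp(-3(s-s_0))\,\mathrm ds$. A regular commitment uses $n-1$ intermediate slots. An early one uses at most $n-2$, which can be chosen in fewer than $2^n$ ways. In a late attempt, one of the first $n$ delays of $z$ exceeds $Z-(2n+1)W$. Therefore

$$
\begin{aligned}
\Pr(\text{regular})&\ge W^{n-1}I/(2m^{n+1}),\\
\Pr(\text{early})&\le2^nm^{n+1}W^{n-2}I,\\
\Pr(\text{late})&\le n\exp\big((2n+1)W-Z\big).
\end{aligned}
$$

Also $I\ge W\exp(-3(2n+1)W)$, independently of $s_0$ and $Z$.

Choose first $W$ and then $Z$ large enough. Then, for every $s_0$, a commitment is regular with conditional probability at least $(1-\varepsilon)/\alpha'$. The probability of committing is bounded away from zero, uniformly in $s_0$.

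Almost surely each attempt ends, and from *idle* some later attempt begins in $J_0$ modulo $Z$. So the run eventually commits, and it reaches ✓ with probability at least $1-\varepsilon$. ∎

The last class has only finitely many parameters:

**Proposition 5.** *For SA whose clocks are exponential with rational rates, $\mathrm P_{\max}$ under $\mathfrak S^{ml}_\ell$ is algebraic and can be computed exactly.*

*Proof.* Consider pairs of a location and a set of expired clocks. Such a pair determines the enabled edges. The scheduler does not observe expiration times, so by memorylessness the pairs form a finite Markov chain.

If no edge is enabled, the next clock to expire is chosen in proportion to its rate. Otherwise the scheduler picks an edge, whose restart set is removed from the expired set. The transition probabilities are linear in the scheduler's finitely many choice probabilities.

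Fix which choice probabilities are positive. The scheduler is then non-Zeno exactly when every reachable bottom component of the chain contains a pair with no enabled edge. Its reachability probability is a computable rational function of the choice probabilities. The supremum over all cases is thus first-order definable over the reals, and quantifier elimination [20] computes it. ∎

Propositions 2 to 5 cover twelve, three, two and one of the classes, respectively. This proves Theorem 1.

## 5 Consequences for Verification

Refinement algorithms need not terminate, and statistical ones may err. Neither relaxation helps:

**Corollary 1.** *Let $\mathfrak S$ be any of the eighteen classes except $\mathfrak S^{ml}_\ell$, and let $\varepsilon\in(0,\frac12)$ be rational. On $\mathrm{Exp}(1)$-SA:*

1. *No procedure outputs a sequence of valid upper bounds on $\mathrm P^{\mathfrak S}_{\max}$ that eventually drops below $1-\varepsilon$ whenever $\mathrm P^{\mathfrak S}_{\max}\le\varepsilon$.*
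2. *No randomised algorithm returns, on every input and with probability at least $\frac23$, an estimate of $\mathrm P^{\mathfrak S}_{\max}$ with error less than $\frac12-\varepsilon$.*

*Proof.* In our reductions, the instances with high value have a finite witness: a halting computation, or a word accepted with probability greater than $1-\varepsilon$. Searching for a witness in parallel with the procedure of the first item would decide the source problem.

For the second item, enumerate the finite coin sequences on which the algorithm stops. Continue until those with estimates on one side of $\frac12$ have total probability greater than $\frac12$. That side is the correct one, which contradicts Theorem 1. ∎

The first item applies to interval abstraction [13, 9] under any computable refinement rule. (The model of [9] omits discrete probabilistic branching, to which the abstraction extends directly.) It also applies to every other sound abstraction. By Proposition 1, excluding cycles that take zero time does not restore convergence for the standard class. The second item shows that no computable choice of discretisation and sample size gives lightweight scheduler sampling a two-sided guarantee for these classes.

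The proofs also explain why Markov automata are easier. Suppose that a scheduler observes every expiration as it happens, but nothing about the future. For strongly non-Zeno SA with exponential clocks, the pairs from Proposition 5 then form a finite Markov decision process with the same maximal probability. This tractable class lies between $\mathfrak S^{hist}_{\ell,v}$ and $\mathfrak S^{hist}_{\ell,v,e}$. Hiding past expirations from it makes it inapproximable, and so does revealing future ones.

## 6 Conclusion

We have determined, for all eighteen scheduler classes, whether maximal reachability probabilities can be computed on SA with exponential clocks. They can for the weakest class, and they cannot even be approximated for any other. In the classic setting the obstacle is present for every continuous distribution. A verification method with a precision guarantee must therefore restrict the automata or the property, or use a different class of schedulers.

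Our reductions rely on the freedom to abandon attempts indefinitely, so they say nothing about minimal or time-bounded reachability probabilities. We also leave open the least number of clocks needed, and the status on strongly non-Zeno SA of the eight classic classes not covered by Proposition 1.
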